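\documentclass[preprint,12pt]{elsarticle}

\usepackage[a4paper, total={6.6in, 9.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dn}{\mathord{\downarrow}\hspace{0.05em}}
\newcommand{\N}{\mathbb{N}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{The product of a Scott sober frame and its order dual need not be Scott sober}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of He's theorem that Scott sobriety is not preserved by binary products of complete lattices, or even of co-frames. Our two factors are the lattice of open sets and the lattice of closed sets of one topology on $\N^{\N}$. They are order duals of each other, and each is both a frame and a co-frame.
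\end{abstract}

\begin{keyword}
Scott topology; sober space; complete lattice; frame; co-frame
\end{keyword}

\end{frontmatter}

\section{Introduction}

A sober space can be recovered from its lattice of open sets, which is why sobriety links topology with order theory. In domain theory the spaces of interest are dcpos with their Scott topologies, and these are sober whenever the dcpo is continuous or quasicontinuous (\cite{GHK}).

Without such a hypothesis sobriety can fail. The first counterexample was Johnstone's dcpo (\cite{Joh}), and the first complete lattice counterexample was Isbell's (\cite{Isb}). Later examples include a frame (\cite{XXZ}), a countable distributive complete lattice (\cite{MXLZ}), the regular open algebra of the real line (\cite{XSZ}) and the open set lattice of the rationals (\cite{HDW}).

Products raise a separate problem, because the Scott topology of a product can be strictly finer than the product of the Scott topologies. Miao, Xi, Jia, Li and Zhao found Scott sober dcpos $P_1$ and $P_2$ for which $P_1\times P_2$ is not Scott sober (\cite{MXJLZ}). They left open the following question:
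\begin{center}
\emph{Is the product of two Scott sober complete lattices again Scott sober?}
\end{center}
The answer is positive for countable frames (\cite{Xu}) and, more generally, for countable meet-continuous complete lattices (\cite{XJ}). In general it is negative: He proved that the co-frames $\Gamma P_1$ and $\Gamma P_2$ of Scott closed sets form a counterexample (\cite{He}). That proof establishes the sobriety of the two factors by a long analysis of the orders of $P_1$ and $P_2$, and it takes from \cite{MXJLZ} an irreducible closed subset of $P_1\times P_2$.

In this paper we prove He's theorem with a different pair of lattices, for which every step can be checked in a few lines. We obtain it in the following slightly stronger form.

\medskip
\noindent\textbf{Main Theorem.} There are complete lattices $A$ and $B\cong A^{op}$, each of which is both a frame and a co-frame, such that
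\[
\Sigma A\text{ and }\Sigma B\text{ are sober, while }\Sigma(A\times B)\text{ is not sober.}
\]

We take the initial segments of $\N$ as its open sets, give $X=\N^{\N}$ the product topology, and put
\[
A=\mathcal O(X),\qquad B=\Gamma(X).
\]
On each of these lattices the Scott topology is the upper topology, so both are Scott sober. In $A\times B$, the pairs $(U,F)$ with $U\cap F=\emptyset$ form an irreducible Scott closed set with no greatest element. The dcpos $P_1$ and $P_2$ play no role, and the proof uses no result of the papers cited.

Several ingredients have earlier sources. The set of disjoint pairs, and the idea of proving it irreducible by shrinking two pairs and then joining them, come from the work of Xi, Shen and Zhao on squares of complete Boolean algebras (\cite[Section 4.2]{XSZ}). Lemma~\ref{open} is a form of consonance, a property introduced by Dolecki, Greco and Lechicki (\cite{DGL}) and known for all quasi-Polish spaces (see \cite{dBK}). Lemma~\ref{closed} says that the Scott and lower Vietoris topologies of $\Gamma(X)$ agree; Chen, Kou and Lyu gave general criteria for this (\cite{CKL}), one of which is also used in \cite{He}. What we add is the choice of a space $X$ for which these two lemmas and the shrinking step (Lemma~\ref{sep}) hold together.

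\section{Preliminaries}

We follow the terminology of \cite{GHK}. Let $P$ be a dcpo, that is, a poset in which every directed set has a supremum. An upper set $U\subseteq P$ is \emph{Scott open} if it meets every directed set whose supremum lies in $U$. These sets form the topology $\sigma(P)$. We write $\Sigma P=(P,\sigma(P))$, and $\Gamma P$ for the lattice of Scott closed sets. The \emph{upper topology} $\upsilon(P)$ is generated by the complements of the sets $\dn a=\{b\in P\mid b\leq a\}$, and $\upsilon(P)\subseteq\sigma(P)$. Products of dcpos are ordered coordinatewise. If $W$ is Scott open in $P\times Q$, then its \emph{sections} $\{p\mid (p,q_0)\in W\}$ and $\{q\mid (p_0,q)\in W\}$ are Scott open in $P$ and $Q$, respectively.

A nonempty subset $C$ of a space is \emph{irreducible} if, whenever two open sets meet $C$, so does their intersection. Equivalently, a finite union of closed sets contains $C$ only if one of them does. A $T_0$ space is \emph{sober} if each irreducible closed set is the closure of a point. The closure of $a$ in $\Sigma P$ is $\dn a$, so $\Sigma P$ is sober exactly when each irreducible Scott closed set has a greatest element.

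A complete lattice is a \emph{frame} if binary meets distribute over arbitrary joins, and a \emph{co-frame} if its dual is a frame. For a space $X$, we write $\mathcal O(X)$ and $\Gamma(X)$ for the complete lattices of open sets and of closed sets, both ordered by inclusion. Joins are unions in $\mathcal O(X)$ and closures of unions in $\Gamma(X)$. The lattice $\mathcal O(X)$ is a frame, and complementation gives $\Gamma(X)\cong\mathcal O(X)^{op}$.

The next lemma is well known.

\begin{lemma}\label{upper}
If $L$ is a complete lattice with $\sigma(L)=\upsilon(L)$, then $\Sigma L$ is sober.
\end{lemma}

\begin{proof}
Let $C$ be irreducible and closed, and suppose that $c=\bigvee C$ is not in $C$. Since $C$ is closed in the upper topology, there are $a_1,\dots,a_n$ such that $\dn a_1\cup\dots\cup\dn a_n$ contains $C$ but not $c$. By irreducibility, $C\subseteq\dn a_i$ for some $i$. Then $c\leq a_i$, a contradiction.
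\end{proof}

\section{The lattices $A$ and $B$}

Let $\N=\{0,1,2,\dots\}$, and let $X=\N^{\N}$ be the set of sequences $x=(x_0,x_1,\dots)$. On $X$, the symbols $\leq$ and $\max$ are always understood pointwise. We write $x|k$ for the word $x_0\cdots x_{k-1}$ and use a dot for concatenation. For a finite word $s=s_0\cdots s_{n-1}$ over $\N$, possibly empty, put
\[
[s]=\{x\in X\mid x_i\leq s_i\text{ for all }i<n\}.
\]
Give $X$ the topology generated by the sets $[s]$. If $x\in[s]$, then $x\in[x|n]\subseteq[s]$. Hence the sets $[x|k]$, $k\in\N$, form a decreasing neighbourhood base at $x$. We shall use two facts.
\begin{itemize}
\item[(X1)] Each $[s]$ is the union of the increasing sequence $[s\cdot 0]\subseteq[s\cdot1]\subseteq\cdots$.
\item[(X2)] If $F$ is closed, $x\in F$ and $x\leq y$, then $y\in F$.
\end{itemize}
The first is immediate, and the second holds because $x$ lies in every $[y|k]$. Define
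\[
A=\mathcal O(X),\qquad B=\Gamma(X).
\]

\begin{lemma}\label{frame}
Each of $A$ and $B$ is both a frame and a co-frame.
\end{lemma}

\begin{proof}
As $A$ is a frame and $B\cong A^{op}$, it suffices to show that $B$ is a frame. Let $F$ and $G_j$ $(j\in J)$ be closed, and let $x\in F\cap\bigvee_jG_j$. Given $k$, there are $j\in J$ and $y\in G_j\cap[x|k]$. By (X2), $\max(x,y)\in F\cap G_j\cap[x|k]$. Hence $x\in\bigvee_j(F\cap G_j)$. The inclusion $\bigvee_j(F\cap G_j)\subseteq F\cap\bigvee_jG_j$ is trivial.
\end{proof}

\section{Main Results}

We first describe the Scott neighbourhoods in $A$ and in $B$. This gives the sobriety of the factors, after which we turn to the product.

\begin{lemma}\label{open}
Let $U\in\mathscr U\in\sigma(A)$. There is a finite set $E\subseteq U$ such that every open set containing $E$ belongs to $\mathscr U$.
\end{lemma}

\begin{proof}
The set $U$ is the directed union of the finite unions of sets $[s]\subseteq U$. So there are words $s^1,\dots,s^r$ with $[s^i]\subseteq U$ and $[s^1]\cup\dots\cup[s^r]\in\mathscr U$. For a word $t$, put
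\[
W_t=[s^1\cdot t]\cup\dots\cup[s^r\cdot t].
\]
By (X1), $W_t$ is the increasing union of the sets $W_{t\cdot m}$, $m\in\N$. Thus $W_t\in\mathscr U$ implies $W_{t\cdot m}\in\mathscr U$ for some $m$. Starting from the empty word, we obtain a sequence $z\in X$ with $W_{z|k}\in\mathscr U$ for all $k$.

Take $E=\{s^1\cdot z,\dots,s^r\cdot z\}\subseteq U$. The sets $[s^i\cdot(z|k)]$, $k\in\N$, form a decreasing neighbourhood base at $s^i\cdot z$. So an open set containing $E$ contains $W_{z|k}$ for large $k$, and therefore belongs to $\mathscr U$.
\end{proof}

\begin{lemma}\label{closed}
Let $F\in\mathscr F\in\sigma(B)$. There are a finite set $E\subseteq F$ and $k\in\N$ such that every closed set which meets $[x|k]$ for each $x\in E$ belongs to $\mathscr F$.
\end{lemma}

\begin{proof}
The set $F$ is the directed union of the closures of its finite subsets, so $\overline E\in\mathscr F$ for some finite $E\subseteq F$. Suppose that no $k$ works for this $E$. Then for every $j\in\N$ there is a closed set $G_j\notin\mathscr F$ that meets $[x|j]$ for each $x\in E$. The closed sets
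\[
H_k=\bigcap_{j\geq k}G_j
\]
increase with $k$, and $H_k\notin\mathscr F$ because $H_k\subseteq G_k$.

Fix $x\in E$ and choose $y^j\in G_j\cap[x|j]$ for each $j$. In coordinate $i$ we have $y^j_i\leq x_i$ for all $j>i$, so the pointwise maximum $z^k=\max_{j\geq k}y^j$ exists in $X$. It lies in $[x|k]$, since every $y^j$ with $j\geq k$ does, and it lies in $H_k$ by (X2). Thus every neighbourhood of $x$ meets $\bigcup_kH_k$.

It follows that $\overline E\subseteq\bigvee_kH_k$, so $\bigvee_kH_k\in\mathscr F$. As $\mathscr F$ is Scott open, some $H_k$ belongs to $\mathscr F$, a contradiction.
\end{proof}

\begin{theorem}\label{sober}
$\Sigma A$ and $\Sigma B$ are sober.
\end{theorem}

\begin{proof}
For a point $x$ and a word $s$, the sets
\[
\{V\in A\mid x\in V\}=A\setminus\dn\bigl(X\setminus\overline{\{x\}}\bigr)
\quad\text{and}\quad
\{G\in B\mid G\cap[s]\neq\emptyset\}=B\setminus\dn\bigl(X\setminus[s]\bigr)
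\]
are open in the upper topologies of $A$ and $B$. By Lemmas~\ref{open} and~\ref{closed}, every Scott open set is a union of finite intersections of such sets. Hence $\sigma(A)=\upsilon(A)$ and $\sigma(B)=\upsilon(B)$, and Lemma~\ref{upper} applies.
\end{proof}

The next lemma shows that any open set and any closed set can be shrunk to disjoint sets without leaving prescribed Scott neighbourhoods.

\begin{lemma}\label{sep}
Let $U\in\mathscr U\in\sigma(A)$ and $F\in\mathscr F\in\sigma(B)$. There are $U'\in\mathscr U$ and $F'\in\mathscr F$ such that $U'\subseteq U$, $F'\subseteq F$ and $U'\cap F'=\emptyset$.
\end{lemma}

\begin{proof}
Take $E\subseteq F$ and $k$ as in Lemma~\ref{closed}. The open sets $O_m=\{x\in X\mid x_k\leq m\}$ increase with $m$ and cover $X$. So there is an $m$ with $U'=U\cap O_m\in\mathscr U$. The closed set $F'=F\setminus O_m$ is disjoint from $U'$.

Given $x\in E$, add $m+1$ to the coordinate $x_k$. The resulting point lies in $F$ by (X2), and it lies outside $O_m$. It is still in $[x|k]$, which restricts only the coordinates $i<k$. Thus $F'$ meets $[x|k]$ for each $x\in E$, and so $F'\in\mathscr F$.
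\end{proof}

\begin{theorem}\label{nonsober}
$\Sigma(A\times B)$ is not sober.
\end{theorem}

\begin{proof}
Put
\[
\mathscr C=\{(U,F)\in A\times B\mid U\cap F=\emptyset\}.
\]
This set contains $(X,\emptyset)$ and $(\emptyset,X)$ but not $(X,X)$, so it is nonempty and has no greatest element. It remains to prove two claims.

\medskip
\textbf{Claim 1}: $\mathscr C$ is Scott closed.

Clearly $\mathscr C$ is a lower set. If $\{(U_j,F_j)\mid j\in J\}\subseteq\mathscr C$ is directed, then $U_i\cap F_j=\emptyset$ for all $i,j\in J$. So the open set $\bigcup_jU_j$ misses $\bigcup_jF_j$, and hence misses its closure $\bigvee_jF_j$.

\medskip
\textbf{Claim 2}: $\mathscr C$ is irreducible.

Let $\mathscr W_1,\mathscr W_2\in\sigma(A\times B)$, and let $(U_1,F_1)\in\mathscr W_1\cap\mathscr C$ and $(U_2,F_2)\in\mathscr W_2\cap\mathscr C$. Apply Lemma~\ref{sep} to $U_1$ and $F_2$, with the sections $\{U\mid(U,F_1)\in\mathscr W_1\}$ and $\{F\mid(U_2,F)\in\mathscr W_2\}$. We get $U_1'\subseteq U_1$ and $F_2'\subseteq F_2$ with
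\[
(U_1',F_1)\in\mathscr W_1,\qquad (U_2,F_2')\in\mathscr W_2,\qquad U_1'\cap F_2'=\emptyset.
\]
Apply it again to $U_2$ and $F_1$, with the sections $\{U\mid(U,F_2')\in\mathscr W_2\}$ and $\{F\mid(U_1',F)\in\mathscr W_1\}$. We get $U_2'\subseteq U_2$ and $F_1'\subseteq F_1$ with
\[
(U_1',F_1')\in\mathscr W_1,\qquad (U_2',F_2')\in\mathscr W_2,\qquad U_2'\cap F_1'=\emptyset.
\]
Moreover, $U_i'\cap F_i'\subseteq U_i\cap F_i=\emptyset$ for $i=1,2$. Hence the pair $(U_1'\cup U_2',\,F_1'\cup F_2')$ lies in $\mathscr C$. It also lies in $\mathscr W_1\cap\mathscr W_2$, since both are upper sets.
\end{proof}

Lemma~\ref{frame} and Theorems~\ref{sober} and~\ref{nonsober} prove the Main Theorem. Since topological products of sober spaces are sober, we also have $\Sigma(A\times B)\neq\Sigma A\times\Sigma B$.

\begin{remark}
The factors in \cite{He} are lattices of Scott closed sets of dcpos. Although the Main Theorem does not need it, ours have this form too.

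(1) Let $P$ be $X$ with the reverse of the pointwise order. It is a dcpo whose directed suprema are pointwise minima, and each $[s]$ is Scott open in $P$. Conversely, let $F\in\Gamma P$, let $x$ lie in the closure of $F$ in $X$, and choose $y^j\in F\cap[x|j]$. The points $\max(x,\max_{j\geq k}y^j)$, $k\in\N$, exist as in Lemma~\ref{closed}. They lie in $F$ and decrease pointwise to $x$, so $x\in F$. Thus $B=\Gamma P$.

(2) Let $Q$ consist of the subsets of $X$ defined by finitely many conditions of the form $x_i\leq m$, ordered by inclusion. It is closed under directed unions, so it is a dcpo, and $U\mapsto\{N\in Q\mid N\subseteq U\}$ is an order embedding of $A$ into $\Gamma Q$. To see that it is onto, let $\mathscr D\in\Gamma Q$ and suppose that some $N\in Q\setminus\mathscr D$ is contained in $\bigcup\mathscr D$. For large $n$, the set $N$ is the directed union of the sets $[s]\subseteq N$ with $s$ of length $n$, so one such $[s]$ is not in $\mathscr D$. By (X1), $s$ extends to a sequence $x\in N$ with $[x|k]\notin\mathscr D$ for all $k\geq n$. But $x$ lies in a member of the lower set $\mathscr D$, and this member contains $[x|k]$ for large $k$, a contradiction. Thus $A\cong\Gamma Q$.
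\end{remark}

\begin{thebibliography}{99}

\bibitem{CKL} Y. Chen, H. Kou, Z. Lyu, Two topologies on the lattice of Scott closed subsets, arXiv:2103.15139 (2021).

\bibitem{dBK} M. de Brecht, T. Kawai, On the commutativity of the powerspace constructions, Log. Methods Comput. Sci. 15(3) (2019); arXiv:1709.06226.

\bibitem{DGL} S. Dolecki, G. H. Greco, A. Lechicki, When do the upper Kuratowski topology (homeomorphically, Scott topology) and the co-compact topology coincide?, Trans. Amer. Math. Soc. 347 (1995) 2869--2884.

\bibitem{GHK} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott, Continuous Lattices and Domains, Cambridge University Press, 2003.

\bibitem{He} Z. He, The product of two Scott sober complete lattices is not always Scott sober, arXiv:2609.39246 (2026).

\bibitem{HDW} Z. He, Z. Dong, K. Wang, Sobriety of Scott topologies under countability conditions, arXiv:2609.24001 (2026).

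\bibitem{Isb} J. Isbell, Completion of a construction of Johnstone, Proc. Amer. Math. Soc. 85 (1982) 333--334.

\bibitem{Joh} P. T. Johnstone, Scott is not always sober, in: Continuous Lattices, Lecture Notes in Math. 871, Springer, 1981, 282--283.

\bibitem{MXJLZ} H. Miao, X. Xi, X. Jia, Q. Li, D. Zhao, Products of two sober dcpo's need not be sober, arXiv:2408.08587 (2024).

\bibitem{MXLZ} H. Miao, X. Xi, Q. Li, D. Zhao, Not every countable complete distributive lattice is sober, Math. Structures Comput. Sci. 33 (2023); arXiv:2205.00250.

\bibitem{XSZ} X. Xi, C. Shen, D. Zhao, Sobriety of regular open algebras in second-countable $T_3$ spaces, arXiv:2608.11598 (2026).

\bibitem{Xu} X. Xu, Scott topologies on products of countable complete Heyting algebras, arXiv:2609.18032 (2026).

\bibitem{XJ} X. Xu, W. Ji, Every countable meet-continuous lattice is Scott sober, arXiv:2609.19612 (2026).

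\bibitem{XXZ} X. Xu, X. Xi, D. Zhao, A complete Heyting algebra whose Scott space is non-sober, Fund. Math. 252 (2021) 315--323.

\end{thebibliography}

\end{document}
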